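\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}} \def\FF{{\mathbb F}} \def\fS{{\mathfrak S}}
\def\cH{\mathcal{H}} \def\HB{\mathcal{H}^B} \def\HD{\mathcal{H}^D} \def\cN{\mathcal{N}}
\def\bP{\mathbf{P}} \def\bC{\mathbf{C}} \def\bs{\mathbf{s}} \def\bx{\mathbf{x}}
\def\QSym{\mathrm{QSym}} \def\NSym{\mathbf{NSym}}
\def\rad{\operatorname{rad}} \def\supp{\operatorname{supp}}
\def\qand{\quad\text{and}\quad}

\begin{document}

\title[Grothendieck groups of 0-Hecke algebras of type B and D]{Algebra structures on the Grothendieck groups of 0-Hecke algebras of type B and D}
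\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang identified the Grothendieck groups of the 0-Hecke algebras of type B and D with a module over the noncommutative symmetric functions and a comodule over the quasisymmetric functions. He left open whether embeddings $\cH_m\otimes\cH_n\hookrightarrow\cH_{m+n}$ can make these groups algebras or coalgebras, as they do in type A. We prove that no choice of embeddings does so, in either type and over any field. In type B we find the exact degrees in which associativity and projectivity fail, and we construct an embedding for $m=1$ and every $n$. We then give an associative family of homomorphisms, with explicit kernels, for which the type B characteristic maps become isomorphisms of algebras and of coalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The 0-Hecke algebras of the symmetric groups form a tower: the tensor product of the algebras of degrees $m$ and $n$ embeds in the algebra of degree $m+n$. Induction and restriction along these embeddings give a product and a coproduct on the Grothendieck group $G_0$ of all modules and on the Grothendieck group $K_0$ of projective modules. By work of Krob and Thibon~\cite{KrobThibon} and of Bergeron and Li~\cite{BergeronLi}, the resulting Hopf algebras are $\QSym$ and $\NSym$, the algebras of quasisymmetric functions and of noncommutative symmetric functions.

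Huang~\cite{H0Tab} carried part of this picture over to the 0-Hecke algebras $\HB_n$ and $\HD_n$ of type B and D. Using parabolic subalgebras, he showed that $K_0(\HB_\bullet)$ is a module over $\NSym$ and that $G_0(\HB_\bullet)$ is a comodule over $\QSym$. His characteristic maps $\mathbf{ch}^B$ and $\mathrm{Ch}^B$ identify them with the spaces $\NSym^B$ and $\QSym^B$ of Chow~\cite{Chow}, and similar statements hold in type D. In~\cite{ChH0} he added a comodule structure on $K_0$ and a module structure on $G_0$. The map $\mathrm{Ch}^B$ has since been applied to further families of modules by Defant and Searles~\cite{DefantSearles} and by Kim and Searles~\cite{KimSearles}. One problem in the introduction of~\cite{H0Tab} has, to our knowledge, remained open: to obtain an \emph{algebra} or a \emph{coalgebra} structure on these Grothendieck groups from embeddings
\begin{equation}\label{eq:rho}
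\rho_{m,n}:\cH_m\otimes\cH_n\hookrightarrow\cH_{m+n},
\end{equation}
where $\cH_n$ stands for $\HB_n$ throughout or for $\HD_n$ throughout.

Simple counting does not settle this. Both sides of \eqref{eq:rho} have $2^{m+n}$ simple modules. The dimensions $2^nn!$ in type B have the form that Bergeron, Lam, and Li~\cite{BLL} require of a tower, and the 0-Ariki--Koike--Shoji algebras of Hivert, Novelli, and Thibon~\cite{HNT} give a tower with these dimensions. Embeddings are also plentiful: we construct one in type B for $m=1$ and every $n$ (Theorem~\ref{thm:m=1}).

Our main result is that the problem has a negative answer. \emph{In type B and in type D, over any field, there is no family of embeddings \eqref{eq:rho} for which induction makes $K_0$ or $G_0$ an associative algebra, or for which restriction makes $K_0$ or $G_0$ a coassociative coalgebra} (Corollary~\ref{cor:main}). We assume nothing about the form of the embeddings. They need not extend the parabolic embeddings or come from monoid homomorphisms, and associativity is required only in the Grothendieck group. The conclusion persists if embeddings are given only in degrees divisible by a fixed integer.

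In type B the obstructions are sharp. Associativity can be achieved in total degree at most three, but not in total degree four (Theorem~\ref{thm:four}). The algebra $\HB_{m+n}$ can be projective over the image of $\rho_{m,n}$ only when $m=n=1$ (Theorem~\ref{thm:flat}). The parabolic embedding used by Huang extends to an embedding \eqref{eq:rho} exactly when $m=1$ (Proposition~\ref{prop:standard}).

The missing structures do exist in type B once a kernel is allowed. We construct an associative family of homomorphisms $\HB_m\otimes\HB_n\to\HB_{m+n}$ with kernel $\rad(\HB_m)\otimes\HB_n$. For this family $\mathbf{ch}^B$ is an isomorphism of algebras and $\mathrm{Ch}^B$ is an isomorphism of coalgebras, and these structures extend the module and comodule structures of~\cite{H0Tab} (Theorem~\ref{thm:char}). No family of homomorphisms gives a Hopf algebra (Proposition~\ref{prop:hopf}).

The main tool is the endomorphism ring of a projective indecomposable module. In type B it is a truncated polynomial ring exactly when the indexing ribbon is a hook, and in type D there are boundedly many further cases. A truncated polynomial ring has very few symmetric subalgebras, and this turns the problem into one about words. We do not decide whether an isolated embedding \eqref{eq:rho}, subject to no other condition, exists for a given pair $m,n\ge2$.

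Section~\ref{sec:pre} collects the background. Section~\ref{sec:end} studies endomorphism rings, and Section~\ref{sec:emb} proves the main result. Section~\ref{sec:char} treats the characteristic maps, and Section~\ref{sec:other} gives two further applications.

\section{Preliminaries}\label{sec:pre}

\subsection{Algebras and their representations}\label{sec:alg}

We work over an arbitrary field $\FF$. Algebras and modules are finite dimensional, and the simple modules of all our algebras are one-dimensional. An \emph{embedding} is an injective algebra homomorphism.

Let $A=A_m\otimes A_n\to A_{m+n}$ be a unital homomorphism. Induction preserves projective modules and restriction is exact, so the induction product on $K_0$ and the restriction coproduct on $G_0$ are always defined. The restriction coproduct on $K_0$ is defined only if $A_{m+n}$ is a projective left $A$-module.

The induction product on $G_0$ is defined only if $A_{m+n}$ is a projective right $A$-module. Indeed, by right exactness the dimension of $X\!\uparrow$ is at most the sum of $\dim(C\!\uparrow)$ over the composition factors $C$ of $X$. If the product is well defined, equality holds for $X=A$. It then holds for all quotients of free modules, so induction is exact.

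We call an algebra \emph{uniserial} if it is isomorphic to $\FF[t]/(t^M)$ for some $M\ge1$. Its ideals then form a chain, and its nonzero quotients are uniserial. A tensor product of two local algebras, both different from $\FF$, is not uniserial, because its radical needs at least two generators.

\begin{lemma}\label{lem:sub}
Let $R$ be a unital subalgebra of $\FF[t]/(t^M)$ with one-dimensional socle. Then $R$ is uniserial of dimension $\lceil M/j\rceil$ for some integer $j\ge1$.
\end{lemma}

\begin{proof}
We may assume $R\ne\FF$. Let $\Gamma\subseteq[0,M)$ be the set of $t$-adic valuations of the nonzero elements of $R$, so that $|\Gamma|=\dim R$. Choose $x\in R$ of least positive valuation $j$. Elements of $R$ with valuation at least $M-j$ lie in the socle, so $\Gamma$ has at most one element in $[M-j,M)$. Repeated multiplication by $x$ shows that every element of $\Gamma$ is congruent modulo $j$ to that one. Since $0\in\Gamma$, the set $\Gamma$ consists of the multiples of $j$ in $[0,M)$, and $R=\FF[x]$.
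\end{proof}

A local symmetric algebra has a one-dimensional socle. Corners $eAe$ and tensor products of symmetric algebras are symmetric.

Let $\cN$ be the algebra with orthogonal idempotents $e,f$ of sum $1$, generators $x=exf$ and $y=fye$, and relations $xyx=yxy=0$. It has basis $e,f,x,y,xy,yx$. Both of its projective indecomposable modules have dimension three.

\begin{lemma}\label{lem:N}
Let $e,f$ be orthogonal primitive idempotents of a symmetric algebra $A$, with $eAf\ne0$. Then $\cN$ embeds in $(e+f)A(e+f)$ by a map matching the idempotents.
\end{lemma}

\begin{proof}
Let $\tau$ be a symmetrizing form. The socle of $eA$ is spanned by an element $z\in eAe$, which is killed by $\rad A$ on both sides and has $\tau(z)\ne0$. Take $0\ne x\in eAf$. Then $z\in xA$, so $z=xy$ with $y\in fAe$. As $x,y\in\rad A$, we have $xyx=yxy=0$. Finally $yx\neq0$, because $\tau(yx)=\tau(z)$.
\end{proof}

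\subsection{0-Hecke algebras}

Let $(W,S)$ be a finite Coxeter system, and let $D(w)$ be the right descent set of $w\in W$. The 0-Hecke algebra $\cH$ is generated by idempotents $\eta_s$, $s\in S$, subject to the braid relations. In the notation of~\cite{H0Tab}, $\eta_s=1-\pi_s$. There is a basis $\{\eta_w:w\in W\}$ in which $\eta_w\eta_s$ equals $\eta_w$ if $s\in D(w)$ and $\eta_{ws}$ otherwise. If $w_0(J)$ is the longest element of the parabolic subgroup $W_J$, then $\eta_w\eta_{w_0(J)}$ is the basis element indexed by the longest element of $wW_J$.

We use the following results of Norton~\cite{Norton}; see also \cite[\S3.1]{H0Tab}. The simple modules $\bC_K$, $K\subseteq S$, are given by the characters $\chi_K$ with $\chi_K(\eta_s)=1$ for $s\in K$ and $\chi_K(\eta_s)=0$ otherwise. Thus an idempotent is primitive if and only if exactly one character takes the value $1$ on it. If $e_K$ is a primitive idempotent with $\chi_K(e_K)=1$, then $\bP_K=\cH e_K$ is the projective cover of $\bC_K$. The multiplicity of $\bC_I$ in $\bP_K$ is
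\begin{equation}\label{eq:cartan}
c_{IK}=\dim e_I\cH e_K=\#\{w\in W: D(w^{-1})=I,\ D(w)=K\}.
\end{equation}
We write $\supp(K)=\{I:c_{IK}\ne0\}$ and
\[ R_K=e_K\cH e_K\cong\operatorname{End}(\bP_K)^{\rm op}. \]
Up to isomorphism, the local algebra $R_K$ does not depend on the choice of $e_K$.

The automorphism $\theta:\eta_s\mapsto1-\eta_s$ replaces each label $K$ by its complement. There is also an anti-automorphism fixing every $\eta_s$. If the longest element $w_0$ of $W$ is central, then $\cH$ is a symmetric algebra, with the coefficient of $\eta_{w_0}$ as symmetrizing form; see Fayers~\cite{Fayers}. This applies to $\HB_n$ for all $n$ and to $\HD_n$ for even $n$.

\subsection{Types B and D}

Elements of the group $\fS^B_n$ are signed permutations $w=(w_1,\ldots,w_n)$. The group $\fS^D_n$, for $n\ge2$, consists of those with an even number of negative entries. The generators are $s_0,\ldots,s_{n-1}$, and we write $\eta_i=\eta_{s_i}$. An index $i\ge1$ is a descent if $w_i>w_{i+1}$. The index $0$ is a descent if $w_1<0$ in type B, and if $w_1+w_2<0$ in type D. We set $\HB_0=\FF$.

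We encode $K\subseteq\{0,\ldots,n-1\}$ by its indicator word $K_0K_1\cdots K_{n-1}$, so $\{0\}=10^{n-1}$. In type A we likewise read $K$ along the Coxeter diagram. A \emph{hook} is a word $0^a1^b$ or $1^a0^b$ with $b\ge0$, where $a\ge1$ in types A and B and $a\ge2$ in type D. The hooks with $b=0$ are the \emph{constant} words. For these $\bP_K=\bC_K$.

\begin{lemma}\label{lem:small}
(i) In type B with $n\ge2$, the composition factors of $\bP_{0^{n-1}1}$ are $\bC_{\{0\}}$, once, and $\bC_{\{i\}}$ for $1\le i<n$, twice each.

\noindent(ii) In type D with $n\ge3$, the composition factors of $\bP_{0^{n-1}1}$ are $\bC_{\{0\}}$, $\bC_{\{1\}}$, $\bC_{\{0,1\}}$, once each, and $\bC_{\{i\}}$ for $2\le i<n$, twice each.

\noindent(iii) In type B, no word in $\supp(10^{n-1})$ has two adjacent $1$'s. For $n=3$, the words $100$, $010$, $001$, $101$ occur in $\bP_{100}$ with multiplicities $3,2,1,1$.
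\end{lemma}

\begin{proof}
Apply \eqref{eq:cartan}. In type B the elements with descent set $\{n-1\}$ are the nonempty suffixes of $s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}$. In type D they are the nonempty suffixes of $s_{n-1}\cdots s_2s_0s_1s_2\cdots s_{n-1}$ and of the same word with $s_0,s_1$ exchanged. Reading off the left descents gives (i) and (ii).

An element $w\in\fS^B_n$ with $D(w)=\{0\}$ is increasing. It is determined by the nonempty set $X$ of absolute values of its negative entries, and $D(w^{-1})=\{i:i\notin X,\ i+1\in X\}$. This gives (iii).
\end{proof}

In particular $c_{10,01}\neq0$ in type B. Lemma~\ref{lem:N} and a dimension count then give
\begin{equation}\label{eq:B2}
\HB_2\cong\FF\times\FF\times\cN .
\end{equation}

\section{Endomorphism rings of projective modules}\label{sec:end}

In this section we determine when $R_K$ is uniserial in type B, and we bound the possibilities in type D.

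\subsection{Adding a letter}

The two maps below send generators to longest elements of parabolic subgroups. Such maps between Hecke monoids are studied systematically by Berenstein, Greenstein, and Li~\cite{BGL}, and $\kappa$ is the standard unfolding. We include a direct proof of what we need.

For $v\in\fS^B_n$ put $v_i^+=v_i+1$ if $v_i>0$ and $v_i^+=v_i-1$ if $v_i<0$. Define
\[ \hat v=(-1,v_1^+,\ldots,v_n^+)\in\fS^B_{n+1}\qand \check v=(\pm1,v_1^+,\ldots,v_n^+)\in\fS^D_{n+1}, \]
where the sign is determined by parity.

\begin{lemma}\label{lem:prefix}
The linear maps $\iota_1:\HB_n\to\HB_{n+1}$, $\eta_v\mapsto\eta_{\hat v}$, and $\kappa:\HB_n\to\HD_{n+1}$, $\eta_v\mapsto\eta_{\check v}$, are injective and multiplicative. For $i\ge1$ they satisfy
\[ \iota_1(1)=\eta_0,\quad \iota_1(\eta_0)=\eta_0\eta_1\eta_0\eta_1,\quad \iota_1(\eta_i)=\eta_0\eta_{i+1},\qquad
\kappa(1)=1,\quad\kappa(\eta_0)=\eta_0\eta_1,\quad\kappa(\eta_i)=\eta_{i+1}. \]
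\end{lemma}

\begin{proof}
Injectivity and the displayed values follow from the definitions. We have $\eta_{\hat v}\eta_0=\eta_{\hat v}$, so it suffices to check multiplicativity on the products $\eta_v\eta_i$. For $i\ge1$, right multiplication by $\eta_i$ puts the entries $v_i,v_{i+1}$ in decreasing order, and $\eta_{i+1}$ does the same to $v_i^+,v_{i+1}^+$. Right multiplication by $\eta_0$ replaces $v_1$ by $-|v_1|$. Correspondingly, the longest element of $\hat v\langle s_0,s_1\rangle$ begins with $(-1,-|v_1^+|)$, and the longest element of $\check v\langle s_0,s_1\rangle$ begins with $(\pm1,-|v_1^+|)$.
\end{proof}

Set $\iota_0=\theta\iota_1\theta$. Then $\iota_0(1)=1-\eta_0$ and $\iota_0(\eta_i)=(1-\eta_0)\eta_{i+1}$ for $i\ge1$. Evaluating on generators, we find for $\delta,\epsilon\in\{0,1\}$ that
\begin{equation}\label{eq:iota}
\chi_{\epsilon K}\circ\iota_\delta=\begin{cases}\chi_K,&\delta=\epsilon,\\0,&\delta\ne\epsilon.\end{cases}
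\end{equation}
Hence $\iota_1(e_K)$ is a primitive idempotent with label $1K$. Similarly $\kappa(e_{1K})$ is a primitive idempotent with label $11K$. With a superscript marking the type, we obtain unital embeddings
\begin{equation}\label{eq:Rprefix}
R^B_K\hookrightarrow R^B_{1K}\qand R^B_{1K}\hookrightarrow R^D_{11K}.
\end{equation}

\begin{theorem}\label{thm:m=1}
For every $n$ there is an embedding $\rho_{1,n}:\HB_1\otimes\HB_n\hookrightarrow\HB_{n+1}$, given by
\[ (1-\eta_0)\otimes h+\eta_0\otimes h'\ \longmapsto\ \iota_0(h)+\iota_1(h'). \]
It sends $\eta_0\otimes1$ to $\eta_0$ and $1\otimes\eta_i$ to $\eta_{i+1}$ for $i\ge1$, so it extends the parabolic embedding.
\end{theorem}

\begin{proof}
The maps $\iota_0$ and $\iota_1$ embed $\HB_n$ in the corners of the complementary idempotents $1-\eta_0$ and $\eta_0$. The last assertion follows from the formulas above.
\end{proof}

\subsection{Hooks}

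\begin{theorem}\label{thm:hook}
Let $K$ be the hook $0^a1^b$ or $1^a0^b$. Then $R_K\cong\FF[t]/(t^{b+1})$ in types B and D, and $R_K=\FF$ in type A.
\end{theorem}

\begin{proof}
The two hooks are exchanged by $\theta$, and the case $b=0$ is clear. Let $b\ge1$ and $n=a+b$.

We first compute the dimension in types B and D. Suppose that $D(w)=D(w^{-1})=0^a1^b$. Then $|w^{-1}(1)|<w^{-1}(2)<\cdots<w^{-1}(a)$, with $w^{-1}(1)>0$ in type B. So $a$ occurs in $w$ with a positive sign, to the right of all entries of smaller absolute value. Since $w_a>\cdots>w_n$, those entries fill the first $a-1$ positions. The inequalities $w^{-1}(a)>\cdots>w^{-1}(n)$ now force
\begin{equation}\label{eq:hookw}
w=(\pm1,2,\ldots,a-1,\ \ n-y,n-y-1,\ldots,a,\ \ -(n-y+1),\ldots,-n)
\end{equation}
for some $0\le y\le b$. The first block is empty if $a=1$. Its initial sign is $+$ in type B and is fixed by parity in type D. Conversely, each element \eqref{eq:hookw} is an involution with descent set $0^a1^b$. Thus $\dim R_K=b+1$. In type B exactly one of these elements is an unsigned permutation, which proves the statement in type A.

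Next let $K=01^b$ in type B, so that $W_K=\fS_n$, and put $g=\eta_{w_0(K)}$. The algebra $g\HB_ng$ has a basis indexed by the longest elements $z_0,\ldots,z_n$ of the double cosets of $\fS_n$, where $z_k$ has $k$ negative entries. Put $\zeta=g\eta_0g=\eta_{z_1}$. For $k<n$ the first entry of $z_k$ is positive, so $\eta_{z_k}\zeta=\eta_{z_{k+1}}$. Also $\eta_{z_n}\zeta=\eta_{z_n}$. Therefore
\[ g\HB_ng\cong\FF[\zeta]/(\zeta^{n+1}-\zeta^n)\cong\FF[t]/(t^n)\times\FF. \]
As $\chi_K(g)=1$ and $\chi_K(\zeta)=0$, the first factor is $R_K$.

By $\theta$, the algebra $R^B_{10^b}$ is also uniserial. By \eqref{eq:Rprefix} it embeds in $R_{1^a0^b}$ for every hook $1^a0^b$ of type B or D. All these algebras have dimension $b+1$, so the embeddings are isomorphisms.
\end{proof}

\subsection{Other shapes}

Fix a label $K$ and a node $s$. The quotient of $\cH$ by the ideal generated by $\eta_s-\chi_K(\eta_s)$ is the 0-Hecke algebra of the diagram without $s$, because the braid relations involving $s$ become trivial. We call this \emph{deleting the node $s$}. It maps $R_K$ onto the local algebra of the shortened word. In type B we can also impose the relation $\eta_0\eta_1\eta_0=\eta_1\eta_0\eta_1$, which implies the braid relation of length four. This maps $R^B_K$ onto $R^A_K$.

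We record three dimensions.
\begin{enumerate}
\item[(D1)] If a type A word has a factor $10^b1$ or $01^b0$ with $b\ge1$, then $\dim R_K\ge2$. By deleting nodes and applying $\theta$, it suffices to take $K=10^b1$. The involutions $s_1s_{b+2}$ and $(1\ \ b+3)$ of $\fS_{b+3}$ both have this descent set.
\item[(D2)] In type D, $\dim R_{10^{n-1}}=\lfloor n/2\rfloor$. Indeed, \eqref{eq:cartan} counts the nontrivial double cosets of $\fS_n$ in $\fS^D_n$, and these are classified by the number of negative entries.
\item[(D3)] In type D, $\dim R_{1001^b}\ge3$ for $b\ge1$. Deleting nodes gives the word $1001$ of type $D_4$, which a diagram automorphism carries to the hook $1100$.
\end{enumerate}

In type D with $n\ge4$, call a word \emph{exceptional} if it is obtained from $10^{n-1}$ or $1001^{n-3}$ by complementing, by exchanging the first two letters, by both, or by neither. There are at most eight exceptional words of each length.

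\begin{theorem}\label{thm:class}
(i) In type B, the algebra $R_K$ is uniserial if and only if $K$ is a hook.

\noindent(ii) In type D with $n\ge4$, if $R_K$ is uniserial then $K$ is a hook or is exceptional. If $n\ge6$ and $K$ is exceptional, then $\dim R_K\ge3$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:hook}, (D2), and (D3), it remains to show that $R_K$ is not uniserial when $K$ is neither a hook nor exceptional. Apply $\theta$ and, in type D, the diagram automorphism. We may then assume that $K$ begins with $0$ in type B, and with $00$ or $100$ in type D. So $K$ has a prefix in the first column of the table below, where $b\ge1$. Since quotients of uniserial algebras are uniserial, we may assume that $K$ equals this prefix.

We use two quotients of $\cH$. The first is described in the table, and the second is obtained by deleting the last node. The last three columns give the type and the label in the first quotient, in the second quotient, and in the quotient by the sum of the two kernels.
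\[
\begin{array}{l|l|l|l|l}
K&\text{first quotient}&\text{first}&\text{second}&\text{both}\\ \hline
B:\ 0^a1^b0,\ a\ge1&\eta_0\eta_1\eta_0=\eta_1\eta_0\eta_1&A:\ 0^a1^b0&B:\ 0^a1^b&A:\ 0^a1^b\\
D:\ 0^a1^b0,\ a\ge2&\text{delete node }0&A:\ 0^{a-1}1^b0&D:\ 0^a1^b&A:\ 0^{a-1}1^b\\
D:\ 10^c1,\ c\ge3&\text{delete node }1&A:\ 10^{c-1}1&D:\ 10^c&A:\ 10^{c-1}\\
D:\ 1001^b0&\text{delete node }0&A:\ 001^b0&D:\ 1001^b&A:\ 001^b
\end{array}
\]
In each row, Theorem~\ref{thm:hook} and (D1)--(D3) show that the first two local algebras have dimension at least two, while the third is $\FF$. Thus $R_K$ has two ideals of codimension at least two whose sum has codimension one. These ideals are not nested, so $R_K$ is not uniserial.
\end{proof}

\section{Embeddings of 0-Hecke algebras}\label{sec:emb}

In this section $\cH_n$ is of type B or of type D, and $\rho_{m,n}$ is an arbitrary embedding \eqref{eq:rho}.

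\subsection{Associativity}

\begin{lemma}\label{lem:circ}
An embedding $\rho_{m,n}$ determines a bijection $(I,J)\mapsto I\circ J$ from $\{0,1\}^m\times\{0,1\}^n$ to $\{0,1\}^{m+n}$ such that
\[ \bC_{I\circ J}\!\downarrow\ \cong\bC_I\otimes\bC_J\qand(\bP_I\otimes\bP_J)\!\uparrow\ \cong\bP_{I\circ J}. \]
Moreover, there is a unital embedding $R_I\otimes R_J\hookrightarrow R_{I\circ J}$, and $\supp(I)\circ\supp(J)\subseteq\supp(I\circ J)$.
\end{lemma}

\begin{proof}
Choose complete orthogonal families $\{e_I\}$ and $\{e_J\}$. The elements $\rho_{m,n}(e_I\otimes e_J)$ are $2^{m+n}$ nonzero orthogonal idempotents of $\cH_{m+n}$. The regular module has exactly $2^{m+n}$ indecomposable summands, and these are pairwise nonisomorphic. So the idempotents are primitive, have sum $1$, and have distinct labels. Let $I\circ J$ be the label of $\rho_{m,n}(e_I\otimes e_J)$. The two isomorphisms follow. The other assertions hold because $\rho_{m,n}$ maps $e_{I'}\cH_me_I\otimes e_{J'}\cH_ne_J$ injectively into $e_{I'\circ J'}\cH_{m+n}e_{I\circ J}$.
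\end{proof}

For a family of embeddings, the product on $K_0$ is therefore associative if and only if $\circ$ is associative. The same condition is equivalent to coassociativity of the coproduct on $G_0$. Note that $\circ$ need not be concatenation of binary words.

Suppose that embeddings are given for all positive multiples $m,n$ of an integer $d$, that $\circ$ is associative, and that the algebras $\cH_{dk}$ are symmetric. Let $\Sigma=\{0,1\}^d$. The map $u_1\cdots u_k\mapsto u_1\circ\cdots\circ u_k$ identifies the \emph{strings} of length $k$ over the alphabet $\Sigma$ with the labels of $\cH_{dk}$, and it turns concatenation of strings into $\circ$. For a string $u$ put $f(u)=\dim R_u$. Call $u$ \emph{uniserial} if $R_u$ is uniserial, and \emph{trivial} if $f(u)=1$. The empty string is trivial. A \emph{factor} of a string is a block of consecutive letters.

\begin{lemma}\label{lem:strings}
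Let $w$ be a uniserial string.

\noindent(i) Every factor $u$ of $w$ is uniserial, and $f(u)=\lceil f(w)/j\rceil$ for some $j\ge1$.

\noindent(ii) If $w=uv$, then $u$ or $v$ is trivial.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:circ}, the local symmetric algebra $R_u$ in (i), or $R_u\otimes R_v$ in (ii), is a unital subalgebra of $R_w$. Apply Lemma~\ref{lem:sub}, and recall that a tensor product of two local algebras different from $\FF$ is not uniserial.
\end{proof}

\begin{theorem}\label{thm:assoc}
Let $d\ge1$. In type B and in type D, there is no family of embeddings $\rho_{m,n}$, defined for all positive multiples $m,n$ of $d$, for which $\circ$ is associative.
\end{theorem}

\begin{proof}
Suppose that there is one. Replacing $d$ by $4d$, we may assume that all algebras involved are symmetric and have rank at least four. Theorems~\ref{thm:hook} and~\ref{thm:class} give two facts.
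\begin{enumerate}
\item[(a)] For each length and each value of $f$, there are at most $10$ uniserial strings.
\item[(b)] For each $M$ and all large $k$, at least $M$ uniserial strings $w$ of length $k$ have $f(w)\le M$.
\end{enumerate}
Fix $M$, put $T=\lceil30\sqrt M\,\rceil$, and take $k\ge2T+2\cdot T!$ large enough for (b). We bound from above the number of uniserial strings $w$ of length $k$ with $f(w)\le M$.

The numbers $\lceil f(w)/j\rceil$ take at most $2\sqrt{f(w)}+1\le3\sqrt M$ values, as one sees by separating the cases $j\le\sqrt{f(w)}$ and $j>\sqrt{f(w)}$. By Lemma~\ref{lem:strings}(i) and (a), the string $w$ has at most $T$ distinct factors of any given length. We now use the pigeonhole argument of Morse and Hedlund~\cite{MorseHedlund}. Two of the $T+1$ factors of length $k-T$ must coincide, and their starting positions differ by some $p\le T$. Write
\[ w=xzy,\qquad |x|=|y|=T. \]
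Then $z$ has period $p$, and hence period $T!$.

Let $z_0$ be the prefix of $z$ of length $T!$. The square $z_0z_0$ is a factor of $w$, so $z_0$ is trivial by Lemma~\ref{lem:strings}. Since $z_0$ determines $z$, there are at most $10$ possibilities for $z$.

By Lemma~\ref{lem:strings} again, one of $x$ and $y$ is trivial, which leaves at most $10$ possibilities for it. The other is a uniserial string of length $T$. Write it as $u\sigma v$, where $u$ is its longest proper trivial prefix and $\sigma\in\Sigma$. Either $v$ is empty or $u\sigma$ is nontrivial, so $v$ is trivial. Hence there are at most $100\,|\Sigma|\,T$ possibilities for $u\sigma v$.

Comparing with (b), we obtain
\[ M\le2\cdot10^4\,|\Sigma|\,\lceil30\sqrt M\,\rceil, \]
which is false for large $M$.
\end{proof}

\subsection{The first failure in type B}

\begin{theorem}\label{thm:four}
In type B, embeddings $\rho_{m,n}$ with $m,n\ge1$ and $m+n\le N$ can be chosen so that $\circ$ is associative in total degree at most $N$ if and only if $N\le3$.
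\end{theorem}

\begin{proof}
Take $\rho_{1,1}$ and $\rho_{1,2}$ from Theorem~\ref{thm:m=1}. By \eqref{eq:B2} we have $\HB_2\otimes\HB_1\cong\FF^4\times\cN\times\cN$. To define $\rho_{2,1}$, send the four copies of $\FF$ to $e_{000},e_{001},e_{110},e_{111}$. Embed the two copies of $\cN$ by Lemma~\ref{lem:N}, using the pairs $(e_{100},e_{010})$ and $(e_{101},e_{011})$. This is possible by Lemma~\ref{lem:small}(iii) and $\theta$. With the evident matching of factors, $\circ$ is concatenation for all three embeddings, so it is associative.

Now suppose that $\circ$ is associative in total degree at most four. We use strings of length at most four over the two labels of $\HB_1$, which we call $a$ and $b$. Lemma~\ref{lem:strings} applies to these strings. By Theorems~\ref{thm:hook} and~\ref{thm:class}, in each length $n$ there are exactly two uniserial strings for each value $f=1,\ldots,n$, and no others.

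Let $U$ consist of the four strings of length three with $f\le2$. Let $V$ consist of the six uniserial strings of length four with $f\in\{1,2,4\}$. Since $\lceil4/j\rceil$ is never $3$, both factors of length three of a string in $V$ lie in $U$.

\emph{Step 1: the sets $U$ and $V$.}
For a string $v$ of length two, let $i(v)$ and $o(v)$ count the members of $U$ that end and begin with $v$, respectively. The number of strings of length four with both factors of length three in $U$ is $\sum_vi(v)o(v)$, so this sum is at least $6$. We have $\sum_v(i(v)+o(v))=8$, and $i(v)o(v)\le\frac23(i(v)+o(v))$ unless $i(v)=o(v)=2$. Hence $i(v)=o(v)=2$ for some $v$.

If $v=ab$, then $U=\{aab,bab,aba,abb\}$ and the sum is $5$. The case $v=ba$ is symmetric. So, exchanging $a$ and $b$ if necessary, $v=aa$ and $U\supset\{aaa,aab,baa\}$. Of the five candidates for the remaining member, only $aba$ brings the sum to $6$. Thus
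\[ U=\{aaa,aab,aba,baa\}\qand V=\{aaaa,aaab,aaba,abaa,baaa,baab\}. \]

\emph{Step 2: the trivial strings.}
Since $baab$ is uniserial, one of $ba$ and $ab$ is trivial. The sets $U$ and $V$, and all the properties that we use, are invariant under reversal. So we may assume that $ab$ is trivial. There are two trivial strings of length three. They lie in $U$ and have only trivial factors, which forces the other trivial string of length two to be $aa$. The trivial strings of length three are therefore $aaa$ and $aab$.

It follows that $aba$ and $baa$ correspond to the labels $001$ and $110$, in some order. By Lemma~\ref{lem:small}(i), the sets $S_1=\supp(aba)$ and $S_2=\supp(baa)$ have three elements each and partition the six nontrivial strings of length three. By \eqref{eq:B2} we have $bb\in\supp(ba)$, so $abb\in S_1$. Thus all three members of $S_2$ begin with $b$.

\emph{Step 3: composition factors.}
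Let $Z$ be the union of the supports of the six members of $V$. We apply the last assertion of Lemma~\ref{lem:circ}.
\begin{itemize}
\item From $a\cdot aba$ and $a\cdot baa$ we get $aS_1\cup aS_2\subseteq Z$. As $aaaa,aaab\in Z$, every string beginning with $a$ is in $Z$.
\item From $aba\cdot a$ and $baa\cdot a$ we get $S_1a\cup S_2a\subseteq Z$. So every string beginning with $b$ and ending with $a$ is in $Z$.
\item From $baa\cdot b$ we get $S_2b\subseteq Z$. So three of the four strings beginning and ending with $b$ are in $Z$.
\end{itemize}
Hence $|Z|\ge15$. On the other hand, the members of $V$ correspond to the labels $0000$, $0001$, $1000$ and their complements. By Lemma~\ref{lem:small} and $\theta$, no word in their supports has both two adjacent $0$'s and two adjacent $1$'s. So $Z$ omits $0011$ and $1100$, a contradiction.
\end{proof}

\subsection{Projectivity}

\begin{theorem}\label{thm:flat}
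(i) In type B, with $m,n\ge1$, an embedding $\rho_{m,n}$ making $\HB_{m+n}$ projective as a left or as a right $\HB_m\otimes\HB_n$-module exists if and only if $m=n=1$.

\noindent(ii) In type D there is no such embedding when $m,n\ge6$.
\end{theorem}

\begin{proof}
For $m=n=1$, an embedding exists and $\HB_1\otimes\HB_1$ is semisimple. In the remaining cases put $N=m+n\ge3$ and $A=\cH_m\otimes\cH_n$. Using the anti-automorphism, we may suppose that $\cH_N$ is a projective left $A$-module. We identify the simple modules of $A$ and of $\cH_N$ by restriction.

The restriction of $P=\bP_{0^{N-1}1}$ is a direct sum of modules $\bP_I\otimes\bP_J$. By Lemma~\ref{lem:small}, no composition factor occurs more than twice in $P$, so each summand has $c_{II}c_{JJ}\le2$. A local algebra of dimension at most two is uniserial. By Theorems~\ref{thm:hook} and~\ref{thm:class} there are therefore two kinds of summand. Either $I$ and $J$ are both constant, and the summand is one-dimensional. Or one of them is constant and the other is $0^{p-1}1$ or $1^{p-1}0$, with $p\in\{m,n\}$ and $p\ge2$. In the second case we call the summand \emph{long}.

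Put $r=1$ in type B and $r=3$ in type D. By Lemma~\ref{lem:small}, a long summand $Q$ has exactly $r$ composition factors of multiplicity one, and each of them determines $Q$ among the possible long summands. Let $C$ be one of these factors. We claim that $C$ occurs in no other summand. It is not a one-dimensional summand, since one of its two labels is nonconstant. It cannot occur twice in another summand, since it would then occur three times in $P$. If it occurred once in another long summand, that summand would be a second copy of $Q$, and the top of $Q$ would occur four times in $P$. This proves the claim.

The module $P$ itself has only $r$ factors of multiplicity one, so it has at most one long summand. Counting distinct composition factors with Lemma~\ref{lem:small}, we see that at least $N-\max(m,n)=\min(m,n)$ of them are one-dimensional projective $A$-modules. The same argument applies to $\bP_{1^{N-1}0}$, which has no composition factor in common with $P$. The projective modules $\bC_{0^N}$ and $\bC_{1^N}$ give two further one-dimensional projective $A$-modules. Since $A$ has only four such modules,
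\[ 2\min(m,n)+2\le4. \]
This proves (ii).

In type B it shows that $\min(m,n)=1$ and that $P$ has a long summand with $p=N-1$. The factor of multiplicity one in this summand must be $\bC_{10^{N-1}}$. By Lemma~\ref{lem:circ} and Theorem~\ref{thm:hook}, the algebra $\FF[t]/(t^{N-1})$ then embeds in $\FF[t]/(t^N)$. Lemma~\ref{lem:sub} gives $N=3$.

For $N=3$, the block of $A$ containing $\bC_{100}$ is a copy of $\cN$, and its other simple module is $\bC_{010}$ or $\bC_{001}$. By Lemma~\ref{lem:small}(iii), the component of $\bP_{100}$ in this block has dimension $5$ or $4$. But the dimension of a projective $\cN$-module is divisible by three. This proves (i).
\end{proof}

\begin{corollary}\label{cor:main}
In type B and in type D, let embeddings $\rho_{m,n}$ be given for all $m,n$, or just for all positive multiples $m,n$ of a fixed integer. Then

\noindent(i) the induction product on $K_0$ is not associative, and the restriction coproduct on $G_0$ is not coassociative;

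\noindent(ii) induction does not define a product on $G_0$, and restriction does not define a coproduct on $K_0$.
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:circ} and Theorem~\ref{thm:assoc}. Part (ii) follows from Section~\ref{sec:alg} and Theorem~\ref{thm:flat}.
\end{proof}

\section{Quasisymmetric functions and noncommutative symmetric functions}\label{sec:char}

In this section we work in type B, and we replace embeddings by homomorphisms with a kernel.

We first recall the characteristic maps of~\cite[\S4.2]{H0Tab}. Let $\bx_i$, $i\in\ZZ$, be noncommuting variables and let $x_0,x_1,\ldots$ be commuting variables. For a word $K$ of length $n$, and with the conventions $a_0=i_0=0$, put
\[ \bs^B_K=\sum_{\substack{a\in\ZZ^n\\ a_j>a_{j+1}\Leftrightarrow K_j=1}}\bx_{a_1}\cdots\bx_{a_n}\qand
F^B_K=\sum_{\substack{0\le i_1\le\cdots\le i_n\\ K_j=1\Rightarrow i_j<i_{j+1}}}x_{i_1}\cdots x_{i_n}. \]
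These are bases of $\NSym^B$ and $\QSym^B$, and the characteristic maps are $\mathbf{ch}^B(\bP_K)=\bs^B_K$ and $\mathrm{Ch}^B(\bC_K)=F^B_K$.

The ribbon functions of type A are $\bs_J=\bs^B_{0J}+\bs^B_{1J}$, so $\NSym\subseteq\NSym^B$. The algebra $\NSym$ acts on $\NSym^B$ by right multiplication of power series. Setting $x_0=0$ maps $F^B_{\epsilon J}$ to the fundamental quasisymmetric function $F_J$. The coaction of $\QSym$ on $\QSym^B$ sends $F^B_K$ to $F^B_K\otimes1+\sum_{K=I\epsilon J}F^B_I\otimes F_J$, where $\epsilon$ denotes a single letter.

We define a new product on homogeneous series by
\[ (\bx_{a_1}\cdots\bx_{a_m})*(\bx_{b_1}\cdots\bx_{b_n})=\bx_{a_1}\cdots\bx_{a_m}\bx_{a_m+b_1}\cdots\bx_{a_m+b_n}. \]
This concatenates the sequences of increments $a_j-a_{j-1}$, so it is associative. We also define a coproduct on $\QSym^B$ by
\[ \Delta F^B_K=\sum_{K=IJ}F^B_I\otimes F^B_J. \]

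For $I\in\{0,1\}^m$ let $\iota_I=\iota_{I_0}\iota_{I_1}\cdots\iota_{I_{m-1}}:\HB_n\to\HB_{m+n}$. Define $\psi_{m,0}=\mathrm{id}$, and for $n\ge1$ define
\[ \psi_{m,n}:\HB_m\otimes\HB_n\to\HB_{m+n},\qquad h\otimes h'\mapsto\sum_{I\in\{0,1\}^m}\chi_I(h)\,\iota_I(h'). \]

\begin{theorem}\label{thm:char}
(i) The maps $\psi_{m,n}$ are unital algebra homomorphisms, $\psi_{0,n}=\mathrm{id}$, and
\[ \psi_{l+m,n}(\psi_{l,m}\otimes\mathrm{id})=\psi_{l,m+n}(\mathrm{id}\otimes\psi_{m,n}). \]
For $n\ge1$ the kernel of $\psi_{m,n}$ is $\rad(\HB_m)\otimes\HB_n$.

\noindent(ii) Induction along these maps makes $K_0(\HB_\bullet)$ a graded algebra, free on $\bP_0$ and $\bP_1$. The map $\mathbf{ch}^B$ is an isomorphism of algebras onto $(\NSym^B,*)$.

\noindent(iii) Restriction along these maps makes $G_0(\HB_\bullet)$ the dual graded coalgebra. The map $\mathrm{Ch}^B$ is an isomorphism of coalgebras onto $(\QSym^B,\Delta)$.

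\noindent(iv) The action of $\NSym$ on $\NSym^B$ is the restriction of $*$. The coaction of $\QSym$ on $\QSym^B$ is $\Delta$ followed by setting $x_0=0$ in the second factor.
\end{theorem}

\begin{proof}
By induction on $m$, the elements $\iota_I(1)$ are orthogonal idempotents with sum $1$. So for $n\ge1$ the map $\psi_{m,n}$ is the projection onto $(\HB_m/\rad\HB_m)\otimes\HB_n$ followed by a unital embedding. By \eqref{eq:iota},
\begin{equation}\label{eq:psi}
\chi_{IJ}\circ\psi_{m,n}=\chi_I\otimes\chi_J .
\end{equation}
The associativity identity is clear for $n=0$. For $n\ge1$, both sides send $h\otimes h'\otimes h''$ to $\sum_{I,J}\chi_I(h)\chi_J(h')\iota_{IJ}(h'')$. This proves (i).

By \eqref{eq:psi}, the module $\bC_{IJ}$ restricts to $\bC_I\otimes\bC_J$. Also $\psi_{m,n}(e_I\otimes e_J)$ is a primitive idempotent with label $IJ$, so $\bP_I\otimes\bP_J$ induces to $\bP_{IJ}$. The letters of $K$ record which increments are negative in the monomials of $\bs^B_K$. Hence $\bs^B_I*\bs^B_J=\bs^B_{IJ}$. This proves (ii) and (iii).

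Every $\mathbf g\in\NSym$ is invariant under translating all indices by the same integer, so $\mathbf f*\mathbf g=\mathbf f\mathbf g$. The statement about the coaction follows by comparing the two formulas. This proves (iv).
\end{proof}

By Theorem~\ref{thm:four}, any family of homomorphisms with an associative induction product must have a nonzero kernel in some total degree at most four.

\section{Other applications}\label{sec:other}

\subsection{Extending the standard inclusions}

The next result concerns a single embedding and uses neither associativity nor projectivity.

\begin{proposition}\label{prop:standard}
(i) In type B, with $m,n\ge1$, an embedding $\rho_{m,n}$ that restricts on $\HB_m\otimes1$ to the standard inclusion exists if and only if $m=1$. The parabolic embedding extends to an embedding \eqref{eq:rho} under the same condition.

\noindent(ii) In type D there is no such embedding when $m\ge3$.
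\end{proposition}

\begin{proof}
Theorem~\ref{thm:m=1} treats $m=1$ in type B. Put $a=1$ in type B and $a=2$ in type D, and suppose that $m>a$ and that $\rho=\rho_{m,n}$ is such an embedding. Let $N=m+n$, $I=1^a0^{m-a}$, and $K=1^a0^{N-a}$. The character $\chi_K$ restricts to $\chi_I$ on $\cH_m$, so $K=I\circ J$ for some $J$.

Let $q:\cH_N\to\cH_m$ be the surjection that fixes $\cH_m$ and sends $\eta_i$ to $0$ for $i\ge m$. Then $z=q\rho(1\otimes e_J)$ is a central idempotent of $\cH_m$. We have $\chi_I(z)=1$, so $e_Iz=e_I$. It follows that the composite of the embedding $R_I\to R_K$, $h\mapsto\rho(h\otimes e_J)$, with $q$ is the identity of $R_I$.

By Theorem~\ref{thm:hook}, the algebra $\FF[t]/(t^{m-a+1})$ is thus a retract of $\FF[t]/(t^{N-a+1})$. Since $m>a$, the generator of the smaller algebra must map outside the square of the radical. Its image then generates the larger algebra, which is impossible.
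\end{proof}

\subsection{Hopf structures}

We finally show that Theorem~\ref{thm:char} cannot be completed to a bialgebra statement by induction and restriction. The argument is the lowest-degree case of the dimension count of Bergeron, Lam, and Li~\cite{BLL}. We let both Grothendieck groups be $\ZZ$ in degree zero. In type D there is no component of degree one.

\begin{proposition}\label{prop:hopf}
In type B and in type D, there is no family of unital homomorphisms $\cH_m\otimes\cH_n\to\cH_{m+n}$, injective or not, for which induction and restriction make $G_0$ or $K_0$ a graded bialgebra.
\end{proposition}

\begin{proof}
Let $d=1$ in type B and $d=2$ in type D. The algebra $\cH_d$ is semisimple, and in a graded bialgebra its simple modules would be primitive. For two such modules $C$ and $C'$, the restriction of $(C\otimes C')\!\uparrow$ to $\cH_d\otimes\cH_d$ would then have class $C\otimes C'+C'\otimes C$. So the regular module of $\cH_{2d}$ would be a direct sum of $4^d$ modules of dimension two. In type B this contradicts $\dim\bP_{01}=3$. In type D it contradicts $\dim\HD_4=192$.
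\end{proof}

\begin{remark}
For a fixed pair $m,n\ge2$ in type B, our results rule out an embedding that is standard on either tensor factor, or over which $\HB_{m+n}$ is projective. They do not rule out an embedding with neither property. By Corollary~\ref{cor:main}, such embeddings could not yield an algebra or a coalgebra even if they existed for all pairs.
\end{remark}

\end{document}
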